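# Can SUSY trust its friends? Exact background estimates for LHC event networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** LHC events can be treated as nodes of a network, whose local metrics then separate signal from background. Mullin et al. introduced this method and predicted its backgrounds from node-weighted Monte Carlo networks. They argued heuristically that four of their nine metrics are robust under weighting, and left the betweenness and clustering metrics open. We prove that all nine converge to limits that do not depend on the weights. Using Euclidean and cosine networks as case studies, we then show that the error in the betweenness, harmonic closeness and exponential closeness has exact order $n^{-2/(D+1)}$ for $n$ effective events in $D\ge4$ dimensions. As a result, a predicted yield can be wrong by a number of Poisson standard deviations that diverges with luminosity, even for a metric previously considered safe. We give a replacement procedure whose background estimate is exactly unbiased for any network observable at any luminosity. It has an exact variance formula, and at fixed network size its cost is linear in the number of events.

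## 1 Introduction

The continued absence of new particles at the Large Hadron Collider (LHC) motivates searches that use the data in new ways. Mullin et al. [1] proposed linking events that are close in kinematic space, and cutting on local metrics of the resulting network. This improved on cut-and-count selections in an electroweakino example, and the construction has since been extended to graph neural networks [2].

A network metric depends on the whole dataset, so a network of weighted Monte Carlo (MC) events need not predict its distribution in data. Ref. [1] addressed this with the node-splitting-invariant (n.s.i.) metrics of Heitzig et al. [3], which treat a weighted node as a group of identical twins. Real events have no such twins. Ref. [1] therefore relied on the degree and three closeness centralities, for which it gave heuristic arguments and numerical checks. It set aside the betweenness, which was the most promising variable in its stop search. The statistical consistency of n.s.i. metrics had also been left open in Ref. [3].

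In this paper, we settle the robustness question and improve the background estimate. We prove that all nine metrics of Ref. [1] are consistent, without assuming twins. We find the sharp error of the betweenness and of the harmonic and exponential closeness, and show that it can exceed the Poisson uncertainty. We also give a procedure that removes the bias altogether. All results are analytic.

Related limits are known for degree and spectral centralities of graphons [4], and for closeness and betweenness when the graphon is strictly positive [5]. The latter condition fails for event networks. Hop distances on graphons are studied in Ref. [6], and betweenness in dense spatial networks with short links in Refs. [7, 8]. The lens geometry behind our exponent appears in earlier work on path counts and hop distances [9, 10]. Our estimator builds on hit-or-miss unweighting, network subsampling [11, 12] and classical unbiased estimation [13, 14, 15], and its variance follows from an identity of Last and Penrose [16]. To our knowledge, neither the consistency and sharp error of the node-weighted path metrics nor an exact treatment of MC weights in event networks has been given before.

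Section 2 defines the metrics, and Section 3 gives our two general results. Sections 4 and 5 contain the case studies. We discuss limitations in Section 6 and conclude in Section 7. The proofs are in Appendix A.

## 2 Network analysis

### 2.1 Overview

Let $X$ be the kinematic space after pre-selection. Set $A(x,y)=1$ if the distance between $x$ and $y$ is at most the linking length $l$, and $A(x,y)=0$ otherwise. Write $\mathcal N_x=\{y:A(x,y)=1\}$, which contains $x$. The linking length, variable scalings and any covariance matrix are fixed in advance.

We assume throughout that **$X$ can be partitioned into finitely many cells, within each of which all pairs are linked.** This holds for the Euclidean, Chebyshev, cityblock and Mahalanobis distances, because LHC kinematics are bounded. It holds for the cosine and correlation distances, because these depend only on a point on a sphere. For the Bray-Curtis distance, it holds once an arbitrarily small ball around the origin is removed. We write $R$ for twice the number of cells.

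### 2.2 Network metrics

We define the metrics for any finite measure $\nu$ on $X$, so that the same formulae cover a sample and its parent distribution.

- **The degree** is $k_\nu(v)=\nu(\mathcal N_v)$.

- **The average and maximum neighbours degrees** are $k_\nu(v)^{-1}\int_{\mathcal N_v}k_\nu\,d\nu$ and the $\nu$-essential supremum of $k_\nu$ on $\mathcal N_v$.

- **The local and Soffer clustering coefficients** share the numerator $\int_{\mathcal N_v}\nu(\mathcal N_v\cap\mathcal N_x)\,\nu(dx)$. Their denominators are $k_\nu(v)^2$ and $\int_{\mathcal N_v}\min\{k_\nu(x),k_\nu(v)\}\,\nu(dx)$.

- **The closeness centralities.** Set $p_1^\nu=A$ and $p_{r+1}^\nu(a,b)=\int p_r^\nu(a,x)A(x,b)\,\nu(dx)$. The hop distance $d_\nu(a,b)$ is the least $r\ge1$ with $p^\nu_r(a,b)>0$, or $\infty$ if there is none. The ordinary, harmonic and exponential closeness are
$$CC_\nu(v)=\Big(\int d_\nu(v,\cdot)\,d\nu\Big)^{-1},\qquad HC_\nu(v)=\int\frac{d\nu}{d_\nu(v,\cdot)},\qquad EC_\nu(v)=\int2^{-d_\nu(v,\cdot)}\,d\nu .$$

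- **The betweenness.** With $r=d_\nu(a,b)$, define
$$\phi_\nu(a,b;v)=\frac{\sum_{j=1}^{r-1}p^\nu_j(a,v)\,p^\nu_{r-j}(v,b)}{p^\nu_r(a,b)},\qquad B_\nu(v)=\iint\phi_\nu(a,b;v)\,\nu(da)\,\nu(db),$$
where $\phi_\nu=0$ if $r=1$ or $r=\infty$.

For events $x_i$ with weights $w_i$ and expected total yield $W$, we take
$$\nu=\frac1W\sum_iw_i\,\delta_{x_i}.$$
The definitions then give the n.s.i. metrics of Refs. [1, 3], up to normalising factors involving $W$ and $|\nu|=\nu(X)$. In particular, the betweenness of Ref. [1] is $WB_\nu$, and its harmonic closeness is $HC_\nu/|\nu|$.

Since $\int\phi_\nu(a,b;v)\,\nu(dv)=r-1$ for finite $r$, we have the sum rule
$$\int B_\nu\,d\nu=\iint_{d_\nu<\infty}(d_\nu-1)\,d\nu\,d\nu. \tag{2.1}$$
A bias in the hop distances therefore affects closeness and betweenness together.

## 3 Weighted event samples

We model the data as a Poisson process with intensity $W\mu$, where $\mu$ is a probability distribution. The MC sample is a Poisson process of pairs $(x_i,w_i)$ with finite intensity $Q$, normalised so that
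$$\int w\,Q(S,dw)=W\mu(S)\qquad\text{for all measurable }S\subseteq X .$$
This covers sliced samples and random generator weights, provided that the number of events generated in each slice is drawn from a Poisson distribution.

Unless stated otherwise, $0<w\le w_{\max}$. We call $n=W/w_{\max}$ the effective sample size, take $n\ge2$, and write $M\ge n$ for the expected number of MC events. The data are the special case $w\equiv1$. Positive constants $c$ and $C$ may depend on $\mu$ and the link rule, but not on the sample size.

### 3.1 Convergence of the network metrics

For a metric $\psi$, we define its mean absolute error and its bias by
$$\mathcal E(\psi)=\mathbb E\int|\psi_\nu-\psi_\mu|\,d\nu,\qquad \operatorname{bias}(\psi)=\mathbb E\int\psi_\nu\,d\nu-\int\psi_\mu\,d\mu .$$
Since $\mathbb E\nu=\mu$, we have $|\operatorname{bias}(\psi)|\le\mathcal E(\psi)$.

**Theorem 1.** *Fix any $\mu$, and let $n\to\infty$ with $(\log M)/n\to0$. For each of the nine metrics and every $\epsilon>0$,*
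$$\mathbb E\,\nu\{v:|\psi_\nu(v)-\psi_\mu(v)|>\epsilon\}\to0 .$$
*The following bounds also hold.*

*(a) For the degree, average neighbours degree and both clustering coefficients, the largest error over all nodes is at most $C\sqrt{(\log M)/n}$, with probability at least $1-C/M$.*

*(b) Let $h(\epsilon)$ be the $\mu\otimes\mu$ measure of the pairs with $2\le r=d_\mu(a,b)<\infty$ and $p_r^\mu(a,b)<\epsilon$. For $\psi=B,HC,EC$ and $0<\epsilon\le1$,*
$$\mathcal E(\psi)\le C\Big(h(\epsilon)+\frac1{\epsilon\sqrt n}\Big).$$

The limit $\psi_\mu$ contains no reference to the weights. A cut therefore has the same limiting efficiency in MC and data, provided that the threshold is not an atom of the distribution of $\psi_\mu$. The assumption of identical external connectivity in Ref. [1] is unnecessary.

### 3.2 An exact background estimate

A search needs agreement within the statistical uncertainty, and Sections 4 and 5 show that convergence does not guarantee this. We therefore evaluate data and MC networks at the same node density.

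Let $F$ be any function of a finite collection of unweighted events, bounded by a polynomial in their number. For example, $F$ may build several networks and count the events passing cuts on their metrics, or passing a previously trained classifier. Choose a luminosity fraction $0<q\le1$ and set $m=qW$. Let $\eta$ denote a Poisson sample with intensity $m\mu$. We apply the statistic
$$T=\sum_{I}F\big((x_i)_{i\in I}\big)\prod_{i\in I}qw_i\prod_{i\notin I}(1-qw_i) \tag{3.1}$$
to both data and MC, where $I$ runs over all subsets of the sample.

Let $\nabla_xF$ be the change in $F$ when an event is added at $x$, and put $f_k(x_1,\dots,x_k)=\mathbb E\,\nabla_{x_1}\cdots\nabla_{x_k}F(\eta)$. Define the local effective weight $\bar w$ by $\int w^2Q(S,dw)=W\int_S\bar w\,d\mu$. For positive weights, $\bar w\le w_{\max}$.

**Theorem 2.** *For every $\mu$, $W$ and $F$,*
$$\mathbb E\,T=\mathbb E\,F(\eta),\qquad \operatorname{Var}T=\sum_{k\ge1}\frac{m^k}{k!}\int f_k^2\prod_{j=1}^kq\bar w(x_j)\;d\mu^k . \tag{3.2}$$
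*If $q\sup\bar w\le1$, then*
$$\operatorname{Var}T\le q\,\sup\bar w\,\operatorname{Var}F(\eta). \tag{3.3}$$
*These statements also hold for bounded weights of either sign, whenever $\bar w$ exists. For positive weights and fixed $q$, $T$ is the only function of the sample that is unbiased for $\mathbb EF(\eta)$ under every $Q$.*

Data and MC thus have exactly the same expected $T$. When $F$ counts events in a fixed kinematic region, only $k=1$ contributes, and Eq. (3.2) is the usual sum of squared weights. For positive weights and $qw_{\max}\le1$, the theorem leads to a practical analysis.

- **Evaluation.** Keep event $i$ with probability $qw_i$, and evaluate $F$ on the unweighted survivors. Given the sample, the mean of this quantity is $T$. An average of $J$ repetitions is therefore exactly unbiased, and its variance exceeds $\operatorname{Var}T$ by at most $\operatorname{Var}F(\eta)/J$.

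- **An exact test.** Let $K=1/q$ be an integer. Assign each data event uniformly to one of $K$ batches. Assign MC event $i$ to one of $\lfloor K/w_{\max}\rfloor$ further batches, with probability $w_i/K$ for each, and otherwise discard it. If the simulated hypothesis is true, the colouring theorem [17] makes all batches independent copies of $\eta$. A permutation test on their values of $F$ is then valid at finite statistics, whether or not the selected yield is Poisson distributed.

- **Cost.** All nine metrics of an $N$-node network can be computed in $O(N^3)$ operations, using Ref. [18] for betweenness. For $m\ge1$, the $K$ data batches cost $O(Wm^2)$ on average, compared with $O(W^3)$ for one network.

- **Sensitivity.** Fix $m$, and add $N_s=o(W)$ expected signal events with distribution $\mu_s$. A thinned sample contains one signal event with probability $qN_s+O(q^2N_s^2)$, so $\mathbb ET$ shifts by $qN_s(\int f_1d\mu_s+o(1))$. By Eq. (3.3), the size of this shift in background standard deviations of the data statistic satisfies
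$$Z\ge\frac{N_s}{\sqrt W}\left(\frac{\sqrt m\,|\int f_1\,d\mu_s|}{\sqrt{\operatorname{Var}F(\eta)}}-o(1)\right). \tag{3.4}$$
The usual scaling with the full luminosity is retained. The function $f_1$ includes the effect of a signal event on the metrics of background events.

## 4 Case study 1: Euclidean and Mahalanobis networks

We now determine the error of the node-weighted method. A linear change of variables turns the Mahalanobis distance into the Euclidean one, so we treat them together. In dimension $D\ge2$, set
$$\alpha=\frac{D+1}2,\qquad\beta=\frac2{D+1}.$$

Two events separated by $2l-t$ are two hops apart only if a third lies in the lens $L_{ab}=\mathcal N_a\cap\mathcal N_b$. This lens has volume of order $t^\alpha$, so it is often empty when $t\lesssim n^{-\beta}$. No reweighting of the existing nodes can fill it. The next theorem shows that this effect sets the order of the whole error, including the contribution of longer paths.

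**Theorem 3.** *Let $X\subset\mathbb R^D$ be compact and convex, with non-empty interior and diameter greater than $2l$. Let $\mu$ have a density bounded above and below by positive constants. For $\psi=B,HC,EC$,*
$$\mathcal E(\psi)\le C\big(n^{-\beta}+n^{-1/2}\log n\big). \tag{4.1}$$
*If $D\ge4$ and all weights exceed a fixed positive fraction of $w_{\max}$, then for large $n$,*
$$c\,n^{-\beta}\le|\operatorname{bias}(\psi)|\le\mathcal E(\psi)\le C\,n^{-\beta}, \tag{4.2}$$
*where $c$ also depends on that fraction.*

The electroweakino and stop searches of Ref. [1] use five and six variables, for which the exponents are $1/3$ and $2/7$. Under these hypotheses, betweenness converges at the same rate as the two closeness metrics used in the electroweakino signal regions.

## 5 Case study 2: Cosine and correlation networks

### 5.1 The leading bias

These are the networks in which Ref. [1] found betweenness most promising. With $N_{\rm var}$ variables, the cosine distance depends on a point of the sphere $S^D$ with $D=N_{\rm var}-1$. For the correlation distance, $D=N_{\rm var}-2$. In both cases, events are linked if their angle is at most $\theta=\arccos(1-l)$.

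We take $1/2<l<1$, so that $\pi/3<\theta<\pi/2$. This includes all the values used in Ref. [1]. Let $\omega(x)$ be the mean weight of MC events at $x$, and put
$$\gamma=\frac{2V_{D-1}}{D+1}\,(\tan\theta)^{(D-1)/2},$$
where $V_{D-1}$ is the volume of the unit ball in $\mathbb R^{D-1}$.

**Theorem 4.** *Let $\mu$ have a continuous positive density $f$ on $S^D$, $D\ge2$, and let $\omega/w_{\max}$ be a fixed continuous positive function. Then Eq. (4.1) holds. Up to errors $O(1/n)$,*
$$\operatorname{bias}(B)=\Delta,\qquad\operatorname{bias}(HC)=-\frac\Delta6,\qquad\operatorname{bias}(EC)=-\frac\Delta8,$$
*where, as $n\to\infty$,*
$$\Delta\sim\Gamma(1+\beta)\sin^{D-1}(2\theta)\int dx\int de\;f(x_+)f(x_-)\left(\frac{\omega(x)}{\gamma Wf(x)}\right)^{\beta}. \tag{5.1}$$
*Here $e$ runs over unit tangent vectors at $x$, both integrals use surface measure, and $x_\pm=x\cos\theta\pm e\sin\theta$. In particular, Eq. (4.2) holds for $D\ge4$.*

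Heavier weights therefore raise the mean betweenness and lower the mean closeness. As an illustration, take a uniform density, equal weights, $D=4$ and $l=0.6$. Then Eq. (5.1) gives $\Delta\simeq0.48\,n^{-2/5}$. At $n=10^4$, this leading term shifts the mean harmonic closeness by $0.002$.

### 5.2 Consequences for a counting experiment

Let $Y(z)$ be the expected weighted yield of events whose metric exceeds $z$, with the metric normalised as in Ref. [1].

**Corollary 5.** *In the setting of Theorem 4, let $D\ge4$, and give every MC event the same fixed weight $w\ne1$. For large $W$, the harmonic closeness satisfies*
$$\sup_z\frac{|Y_{\rm MC}(z)-Y_{\rm data}(z)|}{\sqrt W}\ge c_w\,W^{\frac12-\frac2{D+1}}$$
*for some $c_w>0$. The betweenness satisfies the same bound divided by $\log W$.*

The Poisson uncertainty assigned to any selected yield is at most $\sqrt W$. Thus, even with a perfect simulation, some cut has an expected discrepancy of arbitrarily many Poisson standard deviations as the luminosity grows. For the statistic (3.1), the expected discrepancy is zero for every cut.

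## 6 Discussion

Corollary 5 is asymptotic, and its divergence is slow. It does not invalidate the benchmark exclusion in Ref. [1], which included a 15% systematic uncertainty. We have run no simulations and quote no new benchmark significance. Our improvement concerns the validity, range and cost of the background estimate. For fully specified hypotheses, the likelihood ratio built from individual events remains optimal [19].

When some weights exceed one, the sampling procedure requires networks smaller than the full dataset, with $m\le n$. By Theorem 1, their metrics approach the same limits as those of the full network as $m$ grows. The best finite $m$ depends on the signal. One could instead evaluate each event against a frozen reference network, but this discards the links between data events.

Several questions remain open. Theorem 2 allows negative weights, but we have no efficient general way to evaluate Eq. (3.1) in that case. We have not found sharp rates for the Chebyshev, cityblock or Bray-Curtis distances, or for densities that vanish in the tails. Theorems 1 and 2 do cover those settings. Uncertainties in $\mu$ itself must still be assessed separately.

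## 7 Conclusions

All nine n.s.i. metrics proposed for LHC event networks converge to weight-independent limits, including the betweenness and clustering metrics whose status was open. In four or more dimensions, however, our case studies show that path metrics carry a bias of exact order $n^{-2/(D+1)}$, which can exceed the statistical uncertainty. Evaluating data and simulation at a common node density removes this bias for every network observable. The variables set aside in the original stop search can therefore be used with an unbiased background prediction and a valid finite-sample test.

## A Proofs of the robustness results

### A.1 Preliminaries

We use two results for a Poisson process $\Xi$ of intensity $Q$, both stated in Ref. [16]. The *Mecke formula* says that, for non-negative or integrable $H$,
$$\mathbb E\sum_{z_1,\dots,z_k\in\Xi\ \text{distinct}}H(z_1,\dots,z_k;\Xi\setminus\{z_1,\dots,z_k\})=\int\mathbb E\,H(z_1,\dots,z_k;\Xi)\,dQ^k .$$
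Theorem 1.1 of Ref. [16] says that, for square-integrable $H$,
$$\operatorname{Var}H(\Xi)=\sum_{k\ge1}\frac1{k!}\int\big(\mathbb E\,\nabla_{z_1}\cdots\nabla_{z_k}H(\Xi)\big)^2\,dQ^k. \tag{A.1}$$

Let $\rho$ be the intensity of MC positions, ignoring weights. Then $\rho\ge n\mu$, and a set $S$ contains no node with probability $e^{-\rho(S)}$.

**Moments.** For $g\ge0$ on $X^k$, let $U(g)$ be the sum of $W^{-k}w_{i_1}\cdots w_{i_k}\,g(x_{i_1},\dots,x_{i_k})$ over tuples of distinct nodes. Let $g_J$ be the $\mu$-integral of $g$ over the coordinates outside $J\subseteq\{1,\dots,k\}$. Then $\mathbb EU(g)=\int g\,d\mu^k$, and for bounded $g$,
$$\operatorname{Var}U(g)\le C_k\sum_{J\ne\emptyset}n^{-|J|}\,\|g_J\|^2_{L^2(\mu^{|J|})}. \tag{A.2}$$
To see this, expand $U^2$ and apply the Mecke formula. Disjoint tuples give $(\mathbb EU)^2$. If positions $J$ of one tuple coincide with positions $J'$ of the other, each shared node carries the measure $\int w^2Q(\cdot,dw)/W^2\le\mu/n$. By Cauchy–Schwarz, that term is at most $n^{-|J|}\|g_J\|\|g_{J'}\|$.

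**Concentration.** For $0\le g\le1$, write $\mu(g)=\int g\,d\mu$. The log moment generating function of $n(\nu(g)-\mu(g))$ is $\int(e^{\lambda y}-1-\lambda y)\,dQ$, with $y=wg/w_{\max}\in[0,1]$. This is at most $n\mu(g)(e^{|\lambda|}-1-|\lambda|)$. Bernstein's bound follows: with probability at least $1-2e^{-s}$,
$$|\nu(g)-\mu(g)|\le\sqrt{\frac{2s\mu(g)}n}+\frac sn\le\frac{\mu(g)}2+\frac{2s}n. \tag{A.3}$$

**Path lengths.** A walk with more than $R$ vertices visits some cell three times. Two of these visits are non-consecutive and linked, so the walk can be shortened. By Fubini's theorem, a positive measure of such walks gives a positive measure of shorter ones. Every finite hop distance is therefore at most $R$, for any measure.

### A.2 Comparing shortest paths

Fix points $a,b$ with $2\le r=d_\mu(a,b)<\infty$. Write $\phi_\mu(a,b;v)=G(v)/P$, where $P=p^\mu_r(a,b)$. Define $\hat P$ and $\hat G(v)$ by replacing the integrals over inner vertices by weighted sums over distinct nodes. When $v$ is a node, it is omitted from the sum defining $\hat G(v)$. Set
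$$\delta(a,b)=\min\left\{1,\ \frac{\mathbb E|\hat P-P|+\int\mathbb E|\hat G(v)-G(v)|\,\mu(dv)}{P}\right\},$$
and set $\delta=0$ for all other pairs.

**Lemma 6.** *We have*
$$\mathcal E(HC),\ \mathcal E(EC)\le C\iint\delta\,d\mu\,d\mu+Cn^{-1/2}, \tag{A.4}$$
$$\mathcal E(B)\le2R\iint\delta\,d\mu\,d\mu+\int\mathbb E\big|U(\phi_\mu(\cdot,\cdot;v))-B_\mu(v)\big|\,\mu(dv). \tag{A.5}$$

*Proof.* Sampled paths shorter than $d_\mu(a,b)$ have zero expected weight. Hence $d_\nu\ge d_\mu$ almost surely, with equality if $d_\mu$ is $1$ or $\infty$. For the remaining pairs, a sampled walk of length $r$ cannot repeat a node, since it could then be shortened. Thus $d_\nu=r$ exactly when $\hat P>0$, and
$$\mathbb P(d_\nu\ne d_\mu)=\mathbb P(\hat P=0)\le\delta(a,b).$$

Shortest paths do not revisit their endpoints. Deleting the nodes $a$ and $b$ from $\nu$ therefore changes neither $d_\nu(a,b)$ nor $\phi_\nu(a,b;v)$ at any other node $v$. This lets us average over endpoints with the Mecke formula.

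For a bounded function $\chi$ of the hop distance, write
$$\int\chi(d_\nu)\,d\nu-\int\chi(d_\mu)\,d\mu=\int[\chi(d_\nu)-\chi(d_\mu)]\,d\nu+\int\chi(d_\mu)\,d(\nu-\mu),$$
with distances measured from a node $v$. Take absolute values and average over $v$. The first term gives at most $C\iint\delta$. The second gives at most $Cn^{-1/2}$ by Eq. (A.2), including the $O(1/n)$ contribution of $v$ itself. This proves Eq. (A.4).

For betweenness, note that $\int\hat G\,d\nu=(r-1)\hat P$. If $\hat P>0$, then $\phi_\nu=\hat G/\hat P$ at every node. If $\hat P=0$, then $\hat G$ vanishes at every node, and $\int\phi_\nu\,d\nu\le R$. In both cases,
$$\int|\phi_\nu-\phi_\mu|\,d\nu\le R\,\Big|1-\frac{\hat P}P\Big|+\frac1P\int|\hat G-G|\,d\nu .$$
The expectation of the left side is also at most $2R$. By the Mecke formula, it is therefore at most $2R\,\delta(a,b)$. Finally,
$$B_\nu(v)-B_\mu(v)=\iint(\phi_\nu-\phi_\mu)\,d\nu\,d\nu+\Big(\iint\phi_\mu\,d\nu\,d\nu-B_\mu(v)\Big).$$
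Both kernels vanish when two of $a,b,v$ coincide, so the Mecke formula gives Eq. (A.5). ∎

### A.3 Proof of Theorem 1

*Part (a).* For nodes $v,x$, apply Eq. (A.3) with $s=3\log M$ to the functions
$$1_{\mathcal N_v},\quad1_{\mathcal N_v\cap\mathcal N_x},\quad1_{\mathcal N_v}k_\mu,\quad1_{\mathcal N_v}\,\mu(\mathcal N_v\cap\mathcal N_\cdot),\quad1_{\mathcal N_v}\min\{k_\mu,k_\mu(v)\}.$$
The nodes $v,x$ themselves contribute at most $2/n$. By the Mecke formula, the expected number of failures is at most $C/M$. If there is none, every numerator and denominator is within $C\sqrt{(\log M)/n}$ of its limit.

Let $\mu_0$ be the smallest positive cell mass. Almost surely, every node lies in a cell of positive mass, so the limiting denominators are at least $\mu_0^2$. The bound therefore passes to the ratios.

*Part (b).* Eq. (A.2) gives $\delta\le C/(P\sqrt n)$, so $\iint\delta\le h(\epsilon)+C/(\epsilon\sqrt n)$. In the last term of Eq. (A.5), pairs with $P<\epsilon$ contribute at most $2Rh(\epsilon)$, because $\int\phi_\mu\,d\mu\le R$. For the other pairs $\phi_\mu\le R/\epsilon$, and Eq. (A.2) bounds their contribution by $C/(\epsilon\sqrt n)$.

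Since $h(\epsilon)\to0$ as $\epsilon\to0$, seven metrics converge. Events of vanishing probability are harmless here, because $\mathbb E|\nu|^2\le2$. Two metrics remain.

*Maximum neighbours degree.* Let $k^*(v)$ be its value for $\mu$. Almost surely, every node $x$ linked to a node $v$ has $k_\mu(x)\le k^*(v)$. For $x\ne v$ this follows from the Mecke formula, and for $x=v$ it follows because the cell of $v$ lies in $\mathcal N_v$. Conversely, $\{x\in\mathcal N_v:k_\mu(x)>k^*(v)-\epsilon/2\}$ has positive mass for almost every $v$, so it contains a node with probability tending to one. Part (a) and dominated convergence give the claim.

*Ordinary closeness.* Join two cells of positive mass if a positive measure of pairs between them is linked. By Eq. (A.2), with probability tending to one, all these cells are occupied and every join is realised by a sampled link. Almost surely, no other cells are linked.

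If this graph of cells is disconnected, both the sampled and limiting closeness vanish. Otherwise all relevant distances are at most $R$. The proof of Eq. (A.4) with $\chi(d)=\min(d,R)$ then shows that $1/CC_\nu$ converges to $1/CC_\mu\ge1$. ∎

### A.4 Proof of Theorem 2

For a sample of $N$ events, $|T|$ is at most a polynomial in $N$ times $(1+2q\sup|w|)^N$. It therefore has all moments. The Poisson generating functional gives $\mathbb E\prod_i(1-qw_i)=e^{-m}$. Applying the Mecke formula to the terms of Eq. (3.1) with $|I|=k$, we obtain
$$\mathbb ET=\sum_{k\ge0}e^{-m}\frac{m^k}{k!}\int F(x_1,\dots,x_k)\,d\mu^k=\mathbb EF(\eta).$$

Write $T[F]$ to display the dependence on $F$. When an event $(x,w)$ is added, splitting the subsets according to whether they contain it gives
$$\nabla_{(x,w)}T[F]=qw\,T[\nabla_xF].$$
By iteration and the mean formula, the expected $k$-fold difference of $T$ is $f_k\prod_jqw_j$. Substitution in Eq. (A.1) proves Eq. (3.2).

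Applied to $\eta$, Eq. (A.1) gives $\operatorname{Var}F(\eta)=\sum_{k\ge1}(m^k/k!)\int f_k^2\,d\mu^k$. Termwise comparison proves Eq. (3.3). No step has used the sign of the weights.

For uniqueness, let $H$ be the difference of two unbiased estimators, and take $Q=\sum_{j=1}^Jt_j\delta_{z_j}$. If $N_j$ denotes the multiplicity of $z_j$, then
$$\sum_{N_1,\dots,N_J}H(N_1,\dots,N_J)\prod_j\frac{t_j^{N_j}}{N_j!}=0\qquad\text{for all }t_j>0 .$$
Every coefficient of this convergent power series vanishes. The points $z_j$ were arbitrary, so $H=0$. ∎

### A.5 The upper bound in both case studies

Let dist denote Euclidean or angular distance, and let $\theta$ be the linking radius in that distance. For an unlinked pair, put
$$r=\lceil\operatorname{dist}(a,b)/\theta\rceil,\qquad t=r\theta-\operatorname{dist}(a,b),\qquad u=t^\alpha .$$
We ignore the null set $t=0$. The $j$th inner vertex of any $r$-hop path lies in
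$$S_j=\{v:\operatorname{dist}(a,v)\le j\theta,\ \operatorname{dist}(v,b)\le(r-j)\theta\}.$$
Sections A.6 and A.7 verify three properties:

- **(G1)** $\mu(S_j)\le Cu$ for $1\le j<r$.
- **(G2)** $p_r^\mu(a,b)\ge cu^{r-1}$. In particular, $d_\mu(a,b)=r$.
- **(G3)** For each $a$, the points $b$ with $t\le\tau$ have mass at most $C\tau$.

The kernel of $\hat P$ is bounded by $\prod_j1_{S_j}$. For $nu\ge1$, Eq. (A.2) and (G1) give
$$\operatorname{Var}\hat P\le C\sum_{k=1}^{r-1}n^{-k}u^ku^{2(r-1-k)}\le\frac{Cu^{2(r-1)}}{nu}.$$
In the same way, $\operatorname{Var}\hat G(v)\le Cu^{2(r-2)}/(nu)$, and both $G$ and $\hat G$ vanish outside $\bigcup_jS_j$. With (G2), this gives $\delta\le C\min\{1,(nu)^{-1/2}\}$. This bound decreases with $t$, so (G3) yields $\iint\delta\le CI_n$, where
$$I_n=\int_0^\theta\min\{1,n^{-1/2}t^{-\alpha/2}\}\,dt\le C\big(n^{-\beta}+n^{-1/2}\log n\big).$$
The last inequality follows by splitting the integral at $t=n^{-\beta}$.

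It remains to bound the last term of Eq. (A.5). Pairs with $nu<1$ contribute at most $Cn^{-\beta}$ by (G3). For the others, put $g_v(a,b)=\phi_\mu(a,b;v)\,1_{\{nu\ge1\}}$. Properties (G1) and (G2) give $\phi_\mu\le C/u$, and hence $\int g_v(a,b)^2\mu(dv)\le C/u\le Cn$.

Now integrate Eq. (A.2) for $g_v$ over $v$. The term with $|J|=2$ is at most $C/n$. For the terms with $|J|=1$, Minkowski's inequality and (G3) give, for each $a$,
$$n^{-1/2}\Big\|\int g_v(a,b)\,\mu(db)\Big\|_{L^2(\mu(dv))}\le C\int_{nu\ge1}(nu)^{-1/2}\,\mu(db)\le CI_n .$$
By Cauchy–Schwarz, these pairs contribute at most $C(I_n+n^{-1/2})$. Lemma 6 now gives Eq. (4.1).

### A.6 Proof of Theorem 3

*Geometry.* Rescale so that $l=1$. Use coordinates $(s,y)\in\mathbb R\times\mathbb R^{D-1}$, with $a=(0,0)$ and $b=(r-t,0)$. A point of $S_j$ has $j-t\le s\le j$ and $|y|^2\le j^2-s^2\le2jt$, which proves (G1). The set in (G3) lies in boundedly many shells of thickness $\tau$, which proves (G3).

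For (G2), let $y_0=\sqrt{t/(8r)}\le1/4$, and choose the $j$th inner vertex in the region
$$|s-j(1-t/r)|\le t/(4r),\qquad|y|\le y_0 .$$
Every step then has squared length at most $(1-t/(2r))^2+t/(2r)\le1$, so every such choice is a path.

We must check that each region meets $X$ in volume at least $cu$. Let $X$ have diameter $\Lambda$ and contain a ball of radius $r_0$ about $o=(o_\parallel,o_\perp)$. Put $\sigma=y_0/\Lambda$. By convexity, $X$ contains $(1-\sigma)[a,b]+\sigma\,\mathrm{Ball}(o,r_0)$, and hence the cylinder
$$y_0\le s\le r-t-y_0,\qquad|y-\sigma o_\perp|\le\sigma r_0 .$$
This cylinder has $|y|\le\sigma\Lambda=y_0$, and each region has $3/8\le s\le r-t-3/8$. Their intersection therefore has volume $(t/2r)V_{D-1}(\sigma r_0)^{D-1}\ge cu$. This proves (G2), and Eq. (4.1) follows.

*Lower bound.* Define
$$\Delta=\iint_{d_\mu=2}e^{-\rho(L_{ab})}\,\mu(da)\,\mu(db). \tag{A.6}$$
We have $d_\nu\ge d_\mu$ almost surely, and $d_\nu\ge3$ for a two-hop pair with an empty lens. The Mecke formula gives
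$$\operatorname{bias}(HC)\le-\Delta/6+1/n,\qquad\operatorname{bias}(EC)\le-\Delta/8+1/n,$$
where $1/n$ bounds the diagonal terms.

Cover $X$ by finitely many balls of radius $1/8$ centred in $X$. All are occupied except with probability $Ce^{-cn}$. In that case every point is within $1/4$ of a node, and following the segment $[a,b]$ in steps of at most $1/2$ connects any pair. Eq. (2.1) then gives $\operatorname{bias}(B)\ge\Delta-Ce^{-cn}$.

The lower bound on the weights implies $\rho\le Cn\mu$, so $\rho(L_{ab})\le C$ when $t\le n^{-\beta}$. Since $X$ has two interior points at distance exactly $2$, these two-hop pairs have mass at least $cn^{-\beta}$. Thus $\Delta\ge cn^{-\beta}$. For $D\ge4$ we have $\beta<1/2$, and Eq. (4.2) follows. ∎

### A.7 Proof of Theorem 4

*Geometry.* Parametrise the sphere by $(\sqrt{1-|y|^2}\cos s,\sqrt{1-|y|^2}\sin s,y)$, with $y$ in the unit ball of $\mathbb R^{D-1}$. The surface element is $ds\,dy$. At fixed $y$, a cap of radius $\theta$ centred on the circle $y=0$ is empty or is an arc of half-width
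$$H(y)=\arccos\frac{\cos\theta}{\sqrt{1-|y|^2}}=\theta-\tfrac12|y|^2\cot\theta+O(|y|^4).$$
We also have $H(y)\le\theta-\frac12|y|^2\cos\theta$ wherever the arc exists. Two such caps at separation $2\theta-t$ therefore meet in volume
$$\int(2H(y)-2\theta+t)_+\,dy\sim\int(t-|y|^2\cot\theta)_+\,dy=\gamma t^\alpha\qquad(t\to0). \tag{A.7}$$
This volume is continuous and positive for $0<t\le\theta$, which proves (G1) and (G2) for $r=2$.

The only other case is $r=3$, where $t\ge3\theta-\pi>0$ and (G1) is immediate. For any pair $a,b$, points within $\epsilon_0=(3\theta-\pi)/6$ of the two trisection points of a shortest arc form a three-hop walk. This proves (G2). Property (G3) again follows from the volume of a shell, so Eq. (4.1) holds.

*Bias.* Fix a finite cover by caps of radius $\epsilon_0/2$. All are occupied except with probability $Ce^{-cn}$, and then $d_\nu\le3$ for every pair. The only remaining discrepancy is a two-hop pair with an empty lens, whose distance becomes three. This changes $d-1$, $1/d$ and $2^{-d}$ by $1$, $-1/6$ and $-1/8$. The three bias formulae follow, with $\Delta$ given by Eq. (A.6).

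At separation $\varphi$, polar coordinates about $a$ give $da\,db=\sin^{D-1}\varphi\,d\varphi\,de\,da$. The geodesic flow preserves $de\,da$, so we may replace $a$ by the midpoint $x$. Put $\varphi=2\theta-t$ and $t=n^{-\beta}t'$. Since $d\rho=W\,d\mu/\omega$, Eq. (A.7) gives
$$\rho(L_{ab})\to\gamma\,t'^{\alpha}f(x)\,w_{\max}/\omega(x),\qquad\rho(L_{ab})\ge c\,t'^{\alpha}.$$
Dominated convergence and $\int_0^\infty e^{-\kappa t^\alpha}dt=\Gamma(1+\beta)\kappa^{-\beta}$ now give Eq. (5.1). ∎

### A.8 Proof of Corollary 5

By Eq. (5.1), $\Delta_{\rm MC}-\Delta_{\rm data}\sim\kappa(w^\beta-1)W^{-\beta}$ for some $\kappa>0$.

*Harmonic closeness.* The normalised metric lies in $[0,1]$, so
$$\int_0^1Y(z)\,dz=W\,\mathbb E\Big[|\nu|^{-1}\int HC_\nu\,d\nu\Big].$$
Since $\int HC_\nu\,d\nu\le|\nu|^2$, omitting $|\nu|^{-1}$ changes the expectation by at most $\mathbb E\big||\nu|-|\nu|^2\big|=O(n^{-1/2})$. For $D\ge4$, this is $o(W^{-\beta})$. By Theorem 4, the MC and data integrals differ by at least $c_wW^{1-\beta}$, and so do their integrands at some $z$.

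*Betweenness.* We first show that $\max_vB_\nu(v)\le C\log n$ over the nodes, except with probability $O(n^{-3})$.

For linked $a,v$, let $E_\tau=\{b\in\mathcal N_v:\operatorname{dist}(a,b)\ge2\theta-\tau\}$. This is the intersection of the cap of radius $\theta$ about $v$ with the cap of radius $\theta'=\pi-2\theta+\tau$ about $-a$. Their centres are at least $\theta+\theta'-\tau$ apart. For $\tau\le\pi/6$ we have $\theta'<\pi/2$, so the arcs of Section A.7 overlap by at most $(\tau-\frac12|y|^2\cos\theta)_+$. Hence $\mu(E_\tau)\le C\tau^\alpha$, and this bound is trivial for larger $\tau$.

Set $\tau_0=(C_1\log n/n)^\beta$, with $C_1$ large. Apply Eq. (A.3) with $s=6\log n$ to the caps of the fixed cover, and to the sets $L_{ab}$ and $E_{2^j\tau_0}$ for all pairs of nodes. There are $O(n^2\log n)$ such sets on average. By the Mecke formula, the following hold except with probability $O(n^{-3})$:

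- $|\nu|\le C$, and $p_3^\nu\ge c$ for all pairs;
- $\nu(L_{ab})\ge ct^\alpha$ for two-hop pairs with $t\ge\tau_0$;
- $\nu(E_\tau)\le C\tau^\alpha$ for $\tau=2^j\tau_0$.

Three-hop pairs then contribute at most $C$ to $B_\nu(v)$. For two-hop pairs, $\phi_\nu=1_{\{v\in L_{ab}\}}/\nu(L_{ab})$, which is at most $n$ because $v$ itself has mass $1/n$. Fix $a$. The points $b$ with $t\le\tau_0$ contribute at most $Cn\tau_0^\alpha\le C\log n$. Each of the $O(\log n)$ dyadic ranges above $\tau_0$ contributes at most $C$. Integrating over $a$ proves the claim.

On the exceptional event, we use $\int B_\nu\,d\nu\le R|\nu|^2$ and Cauchy–Schwarz. Measuring the threshold in units of $W$, and choosing one constant $C$ for both samples, we obtain
$$\int_0^{C\log W}Y(Wz)\,dz=W\Big(\mathbb E\int B_\nu\,d\nu+O(n^{-3/2})\Big).$$
The MC and data integrals again differ by at least $c_wW^{1-\beta}$. Dividing by the length of the interval completes the proof. ∎
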